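# The sharp regularity threshold and quasiconformal rigidity in the Lipschitz classification of linear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Wynne classified linear flows on $\mathbb R^d$ up to orbit equivalences that are bi-Lipschitz near the origin. We prove that the same classification holds when the homeomorphism and its inverse only have modulus of continuity $o(\rho\log(1/\rho))$, and that it fails for $O(\rho\log(1/\rho))$. We also prove that quasiconformally equivalent linear flows are Lipschitz equivalent. Finally, we determine the exact loss of regularity needed to remove Jordan blocks of any size off the imaginary axis. The flows need not be hyperbolic, and no assumption is made on time changes.

## 1. Introduction

Let $\Phi_t=e^{tA}$ and $\Psi_t=e^{tB}$ be linear flows on $X=\mathbb R^d$. An *equivalence* is a homeomorphism $h$ of $X$ with $h(0)=0$ that maps every $\Phi$-orbit onto a $\Psi$-orbit. It is a *conjugacy* if $h\Phi_t=\Psi_th$ for all $t$.

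The *exponents* of $A$ are the real parts of its eigenvalues. Let $X_\lambda$ be the real spectral subspace for the eigenvalues with real part $\lambda$, and let $A^c=A|_{X_0}$ be the central part. Jordan blocks are taken over $\mathbb C$. We write:

* $A\simeq_H B$ if $A,B$ have the same exponents with multiplicities, and $A^c,B^c$ are similar;
* $A\simeq_L B$ if, in addition, $A,B$ have the same Jordan blocks of size at least $2$, with multiplicities.

### Previous results

**(K1)** If $\Phi,\Psi$ are equivalent, then $A^c$ is similar to $\beta B^c$ for some $\beta\ne0$. This is part of the topological classification of Kuiper [6] and Ladis [7]. For the present definition of equivalence, see [1, Theorem 1.1].

**(K2)** There is an equivalence with $h^{\pm1}$ Hölder near $0$ of every exponent below $1$ if and only if $A\simeq_H\alpha B$ for some $\alpha\neq0$ (Berger–Wynne [1, Theorem 1.2]).

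**(K3)** There is an equivalence that is bi-Lipschitz near $0$ if and only if $A\simeq_L\alpha B$ for some $\alpha\ne0$. There is such a conjugacy if and only if $A\simeq_LB$ (Berger–Wynne [2, Theorem 1.1]). The conjugacy statement goes back to Kawan and Stender [5]; see also McSwiggen and Meyer [9].

To my knowledge, (K3) is the strongest previous result on the invariance of Jordan blocks off the imaginary axis. It leaves open where, between (K2) and (K3), this invariance is lost.

### New results

Fix a radius $r\in(0,1)$, as small as desired, and put
$$
L_h(s)=1+\sup_{|x|,|y|\le r}\frac{|hx-hy|}{|x-y|+e^{-s}},\qquad \Delta_h(s)=L_h(s)L_{h^{-1}}(s).
$$
Thus $\Delta_h(s)$ measures the bi-Lipschitz distortion of $h$ down to scale $e^{-s}$, and the hypothesis of (K3) is $\Delta_h=O(1)$. If $h$ has modulus of continuity $O(\rho\log^\gamma(1/\rho))$ with $\gamma>0$, then $L_h(s)=O(s^\gamma)$. The same holds with $o$ in place of $O$.

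We call $h$ *quasisymmetric near $0$* if there is a homeomorphism $\eta$ of $[0,\infty)$ such that, on some ball about $0$,
$$
|x-y|\le t|x-z|\quad\Longrightarrow\quad |hx-hy|\le\eta(t)|hx-hz|.
$$
The inverse then has the same property. For $d\ge2$ this is equivalent to quasiconformality near $0$; see [4, Chapters 10–11].

**Theorem 1.** *For arbitrary linear flows $\Phi,\Psi$, the following are equivalent.*

1. *$A\simeq_L\alpha B$ for some $\alpha\ne0$.*
2. *Some equivalence is bi-Lipschitz near $0$.*
3. *Some equivalence satisfies $\liminf_{s\to\infty}\Delta_h(s)/s^2=0$.*
4. *Some equivalence is quasisymmetric near $0$.*

*Moreover, a conjugacy as in (3) exists if and only if $A\simeq_LB$. A conjugacy as in (4) exists if and only if either $A\simeq_LB$, or $A\simeq_L\lambda I$ and $B\simeq_L\lambda'I$ with $\lambda\lambda'>0$.*

Condition (3) holds if $h^{\pm1}$ have modulus $o(\rho\log(1/\rho))$. It also holds if $h$ is Lipschitz and $h^{-1}$ has modulus $o(\rho\log^2(1/\rho))$. Condition (4) allows maps such as $x\mapsto |x|x$, which are not covered even by (K2).

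There are also higher thresholds. Give a Jordan block of size $\nu$ the *weights* $1-\nu,3-\nu,\dots,\nu-1$. The *weight list* at an exponent $\lambda$ is the nondecreasing list of the weights of all blocks with real part $\lambda$. It determines the sizes of these blocks.

**Theorem 2.** *Let $D\ge1$ be an integer, and suppose that some equivalence satisfies $\liminf\Delta_h(s)/s^{2D}=0$. Then there is $\alpha\ne0$ such that $A\simeq_H\alpha B$ and, at each nonzero exponent, the weight lists of $A$ and $\alpha B$ differ termwise by at most $D-1$.*

**Theorem 3 (sharpness).**

*(a) Let $A\simeq_HB$. Suppose that all Jordan blocks of $B$ off the imaginary axis have size $1$, and that the largest such block of $A$ has size $m\ge2$. Then every equivalence satisfies $\liminf\Delta_h(s)/s^{2m-2}>0$. Some conjugacy has $h^{\pm1}$ of modulus $O(\rho\log^{m-1}(1/\rho))$ near $0$.*

*(b) Any two of the flows on $\mathbb C^2=\mathbb R^4$ generated by $\begin{pmatrix}-1+ib&1\\0&-1+ib\end{pmatrix}$, $b\in\mathbb R$, have a conjugacy with $h^{\pm1}$ of modulus $O(\rho\log(1/\rho))$ near $0$.*

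Hence (3) cannot be relaxed to $\Delta_h(s)=O(s^2)$. At that threshold, block sizes and block frequencies both cease to be invariants. We do not claim a complete classification at or beyond the threshold.

**Method and credit.** The use of relative distances between orbits comes from [9] and [2]. The observation that frequencies are visible through a logarithmic time lag is from [2]. The proof in [2] needs $h$ to preserve tangency of orbits and the time changes to be linear up to a bounded error. Our hypotheses give neither property. Instead, we use the fact that under (3), at each point of suitable size $e^{-s}$, *at least one* of $h$ and $h^{-1}$ expands relative distances by only $o(s)$. Topological arguments then make it irrelevant which one does. Of (K1)–(K3), only (K1) is used.

## 2. Relative distances between orbits

Primes denote objects attached to $\Psi$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants, and $f\sim g$ means $f/g\to1$.

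In Sections 2–5, $h:X\to X'$ is an equivalence, $D\ge1$ is an integer, and we assume
$$
\liminf\Delta_h(s)/s^{2D}=0,\quad\text{or }h\text{ is quasisymmetric near }0.\tag{H$_D$}
$$
This hypothesis is independent of the norms and of nonzero rescalings of the generators. It passes to $h^{-1}$ and to restrictions between invariant subspaces that correspond under $h$.

For each non-fixed $x$ there is a unique homeomorphism $\tau_x$ of $\mathbb R$ with $\tau_x(0)=0$ and $h\Phi_tx=\Psi_{\tau_x(t)}hx$ [1, Proposition 2.1]. Let $X^s,X^u$ be the stable and unstable subspaces.

**Lemma 4.** *For each $t$, the function $x\mapsto\tau_x(t)$ is continuous on $X\setminus\ker A$. After possibly replacing $B$ by $-B$, we have $h(X^s)=X'^s$ and $h(X^u)=X'^u$.*

*Proof.* Suppose $x_n\to x$ and $|\tau_{x_n}(t)-\tau_x(t)|\ge\theta>0$. Decrease $\theta$ so that it is not a period of $hx$. There are $t_n$ between $0$ and $t$ with $\tau_{x_n}(t_n)-\tau_x(t_n)=\pm\theta$. Passing to a limit shows that $\theta$ is a period of $hx$, a contradiction.

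If $\operatorname{rank}A\ge2$, then $X\setminus\ker A$ is connected. So either all $\tau_x$ increase or all decrease, and the second claim follows.

In any rank, $X^s\cup X^u$ is the union of the orbits having $0$ in their closure, so it is mapped onto $X'^s\cup X'^u$. If $\operatorname{rank}A\le1$, this set is a point or a line. Then one of $X^s,X^u$ and one of $X'^s,X'^u$ is trivial, and the claim follows again. ∎

We make this choice of sign from now on. For $z\ne0$ put
$$
\ell(z)=\log\frac1{|z|},\qquad \delta(z,y)=\min\Big\{1,\frac{\operatorname{dist}(z,\Phi_{\mathbb R}y)}{|z|}\Big\}.
$$
Directly from the definition,
$$
\delta(\Phi_tz,y)\le\frac{\|\Phi_t\|\,|z|}{|\Phi_tz|}\,\delta(z,y).\tag{2.1}
$$

**Lemma 5.** *There are an open neighbourhood $U$ of $0$, constants $C_0\ge1$ and $\kappa>0$, and a sequence $s_n\to\infty$ with the following properties.*

*(a) If $\ell(z_n)\asymp s_n$, then $C_0^{-1}\le\ell(hz_n)/\ell(z_n)\le C_0$ for large $n$. Also, $\ell(z_n)\sim s_n$ if and only if $\ell(hz_n)\sim\kappa s_n$.*

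*(b) Let $z_n\in U\setminus\{0\}$ satisfy $\ell(z_n)=O(s_n)$, with $|Az_n|/|z_n|$ and $|Bhz_n|/|hz_n|$ bounded away from $0$. Then, for all large $n$ and all $y$,*
$$
\delta'(hz_n,hy)\le a_n\delta(z_n,y)+\varepsilon_n,\qquad
\delta(z_n,y)\le b_n\delta'(hz_n,hy)+\varepsilon_n.\tag{2.2}
$$
*Here $a_n,b_n\ge1$ and $a_nb_n=o(s_n^{2D})$. The sequence $\varepsilon_n$ is negligible, meaning $O(e^{-Ms_n})$ for every $M$.*

*The same statements hold for $h^{-1}$ with $h(U),\kappa s_n,1/\kappa$ in place of $U,s_n,\kappa$. Under the first alternative of (H$_D$), $\kappa=1$.*

The two lower bounds in (b) are automatic if $z_n\in X^s$, or if $z_n$ converges to a non-fixed point.

*Proof.* Take $U=\{z:|z|,|hz|<r/4\}$. Both constructions below are symmetric in $h$ and $h^{-1}$.

*First alternative.* Choose $R_n\to\infty$ with $\Delta_h(R_n)=o(R_n^{2D})$, and set
$$
s_n=\big(R_n\,\Delta_h(R_n)^{1/(2D)}\big)^{1/2}.
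$$
Then $s_n\to\infty$, $s_n=o(R_n)$ and $\Delta_h(R_n)=o(s_n^{2D})$. Write $L_n=L_h(R_n)$ and $L'_n=L_{h^{-1}}(R_n)$. On $U$,
$$
|hz|\le L_n(|z|+e^{-R_n}),\qquad |z|\le L_n'(|hz|+e^{-R_n}).
$$
If either $\ell(z_n)$ or $\ell(hz_n)$ is $O(s_n)$, it follows for large $n$ that
$$
a_n:=2L_n|z_n|/|hz_n|\ge1,\qquad b_n:=2L'_n|hz_n|/|z_n|\ge1.
$$
In particular $\ell(hz_n)=\ell(z_n)+O(\log s_n)$, which gives (a) with $\kappa=1$. Also $a_nb_n=4\Delta_h(R_n)$.

The first inequality in (2.2) is trivial if $\delta(z_n,y)=1$. Otherwise only orbit points of norm less than $2|z_n|$ matter, and
$$
\operatorname{dist}(hz_n,\Psi_{\mathbb R}hy)\le L_n\big(|z_n|\delta(z_n,y)+e^{-R_n}\big).
$$
Divide by $|hz_n|$. The error is negligible because $s_n=o(R_n)$. The second inequality is symmetric.

*Second alternative.* Shrink $r$ so that $h^{\pm1}$ are $\eta$-quasisymmetric on the ball of radius $r$. Quasisymmetry at the base point $0$ shows that $|\ell(z)-\ell(w)|\le1$ implies $|\ell(hz)-\ell(hw)|\le\log\eta(e)$. Chaining this estimate, and doing the same for $h^{-1}$, gives
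$$
1+|\ell(hz)-\ell(hw)|\asymp1+|\ell(z)-\ell(w)|\qquad(z,w\in U\setminus\{0\}).\tag{2.3}
$$
Thus $\ell(hz)\asymp\ell(z)$ as $z\to0$. Choose $x_n\to0$ along which $\ell(hx_n)/\ell(x_n)$ has a limit $\kappa$, and put $s_n=\ell(x_n)$. Then (2.3) gives (a).

We prove (b) with bounded $a_n,b_n$ and $\varepsilon_n=0$. The counting argument is in the spirit of the rigidity of fibre-preserving quasisymmetric maps [8, 10].

Let $z=z_n$, and let $c>0$ be a common lower bound for the two ratios in (b). All constants below are independent of $n$. By Taylor expansion there is $\theta\in(0,1]$ with $|\Psi_{\pm\theta}hz-hz|\ge c\theta|hz|/2$. Choose $u_0\in(0,1]$ so that, for $0\le u\le u_0$,
$$
\|\Phi_u-I\|\le\tfrac12,\qquad \eta(\|\Phi_u-I\|)<c\theta/2,\qquad |\Phi_uz-z|\ge cu|z|/2.
$$
Quasisymmetry for the triple $z,\Phi_uz,0$ gives $|h\Phi_uz-hz|<c\theta|hz|/2$. By continuity, $|\tau_z|<\theta$ on $[0,u_0]$.

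Let $w\in\Phi_{\mathbb R}y$ satisfy $|w-z|=\epsilon|z|$ with $0<\epsilon\le u_0$. Put $J=\lfloor u_0/\epsilon\rfloor$. Since $\tau_z$ is monotone, some $u\in\{0,\epsilon,\dots,(J-1)\epsilon\}$ satisfies $|\tau_z(u+\epsilon)-\tau_z(u)|\le\theta/J$. For this $u$,
$$
|h\Phi_{u+\epsilon}z-h\Phi_uz|\le C\epsilon|hz|,
\qquad
|\Phi_uw-\Phi_uz|\le\tfrac32\epsilon|z|\le\tfrac6c|\Phi_{u+\epsilon}z-\Phi_uz|.
$$
Quasisymmetry gives $|h\Phi_uw-h\Phi_uz|\le C\eta(6/c)\epsilon|hz|$. Applying $\Psi_{-\tau_z(u)}$ yields $\delta'(hz,hy)\le C'\epsilon$.

Taking the infimum over $w$ proves the first inequality in (2.2) when $\delta(z,y)<u_0$. Otherwise $\delta'(hz,hy)\le1\le\delta(z,y)/u_0$. The second inequality is symmetric. ∎

## 3. Exponents and the central part

Let $\lambda_-$ and $\lambda_+$ be the smallest and largest exponents of $A$. The *rate* of $x\ne0$ is $\lim_{t\to\infty}t^{-1}\log|\Phi_tx|$.

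**Lemma 6.** *Let $x\in X^s\setminus\{0\}$ have rate $\lambda$, and let $hx$ have rate $\lambda'$. If $\mu$ is an exponent of $A$ and $x$ has zero $X_\mu$-component, then*
$$
\kappa\frac{\lambda'_--\lambda'}{|\lambda'|}\le\frac{\mu-\lambda}{|\lambda|}\le\kappa\frac{\lambda'_+-\lambda'}{|\lambda'|}.
$$

*Proof.* Call the outer expressions $\chi_-$ and $\chi_+$. Move $x$ along its orbit into $U$, and put $z_n=\Phi_{s_n/|\lambda|}x$. By Lemma 5(a), $hz_n=\Psi_{\tau_n}hx$ with $\tau_n\sim\kappa s_n/|\lambda'|$.

Apply (2.2) to $z_n$ and to the constant sequence $x$, and apply (2.1) to $\Psi_{\pm\tau_n}$. Up to negligible errors, and uniformly in $y$, we get
$$
\delta(z_n,y)\le e^{(\chi_++o(1))s_n}\delta(x,y),\qquad
\delta(x,y)\le e^{(-\chi_-+o(1))s_n}\delta(z_n,y).\tag{3.1}
$$

For $z\in\Phi_{\mathbb R}x$ and $w\in X_\mu$ we have, uniformly,
$$
|\Phi_u(z+w)-z|\asymp|\Phi_uz-z|+|\Phi_uw|.
$$
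Since $z\in X^s$, the first term is at least $|z|/2$ for $u$ outside a fixed bounded interval. On that interval the second term is comparable to $|w|$. Hence $\delta(z,z+w)\asymp\min\{1,|w|/|z|\}$.

Take $y_n=x+e^{-Ms_n}v$, with $0\ne v\in X_\mu$ and $M$ large. Then
$$
\delta(x,y_n)\asymp e^{-Ms_n},\qquad \delta(z_n,y_n)=e^{(-M+(\mu-\lambda)/|\lambda|+o(1))s_n}.
$$
Substituting in (3.1) proves the lemma. ∎

Write $X_{\le\lambda}=\bigoplus_{\mu\le\lambda}X_\mu$, and define $X_{\ge\lambda}$ similarly.

**Proposition 7.** *There is $\alpha>0$ such that $A\simeq_H\alpha B$ and*
$$
h(X_{\le\lambda})=X'_{\le\lambda/\alpha}\quad(\lambda<0),\qquad h(X_{\ge\lambda})=X'_{\ge\lambda/\alpha}\quad(\lambda>0).
$$
*If $A$ has two distinct exponents, then $\kappa=1$.*

*Proof.* **Step 1: the flags.** Apply Lemma 6 to $h|_{X^s}$, with $\mu$ the largest negative exponent. It shows that points of non-maximal rate go to points of non-maximal rate. The same holds for $h^{-1}$. Restrict to the subspaces formed by these points and repeat. Then do the same in reversed time.

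Corresponding subspaces have equal dimension, by invariance of domain. We obtain a bijection $\lambda\mapsto\lambda'$ between the exponents that preserves order, sign and multiplicity. It satisfies $h(X_{\le\lambda})=X'_{\le\lambda'}$ for $\lambda<0$ and $h(X_{\ge\lambda})=X'_{\ge\lambda'}$ for $\lambda>0$.

**Step 2: proportionality.** For an exponent $\lambda<0$, apply Lemma 6 in the whole space with $x\in X_\lambda$. This gives
$$
\frac{|\lambda_\pm-\lambda|}{|\lambda|}\le\kappa\frac{|\lambda'_\pm-\lambda'|}{|\lambda'|},
$$
the case $\lambda=\lambda_\pm$ being trivial. Using $h^{-1}$ gives equality. Time reversal gives the same equalities for $\lambda>0$. Adding the equalities for the two signs yields
$$
\lambda_+-\lambda_-=\kappa\,\frac{\lambda}{\lambda'}\,(\lambda'_+-\lambda'_-)\qquad(\lambda\neq0).
$$
If $\lambda_+>\lambda_-$, then $\alpha=\lambda/\lambda'$ is therefore independent of $\lambda$, and the formula forces $\kappa=1$. If there is only one exponent, proportionality is trivial.

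**Step 3: the central part.** A real matrix with purely imaginary spectrum is similar to its negative. So by (K1), $A^c$ is similar to $\beta B^c$ with $\beta>0$. If $X=X_0$, take $\alpha=\beta$. If $A^c$ is nilpotent, every $\beta>0$ works. In the remaining case we show that $\beta=\alpha$.

Let $T,T'$ be the least periods of non-constant periodic orbits of the two flows, so that $T'=\beta T$. Let $\mu,\mu'$ be the largest absolute values of their exponents, so that $\mu=\alpha\mu'>0$. By symmetry it suffices to prove $\mu T\le\mu'T'$.

Choose $z\in U$ such that $hz$ has minimal period $T'$. The orbit $\Gamma$ of $z$ has minimal period $T_z\ge T$, and $|\tau_z(T_z)|=T'$. Reversing both flows if necessary, assume that $-\mu$ is an exponent. Put
$$
y=z+v,\quad 0\neq v\in X_{-\mu},\qquad z_n=\Phi_{\lfloor s_n\rfloor T_z}y.
$$
Then $|z_n-z|=e^{(-\mu T_z+o(1))s_n}$, so (2.2) gives
$$
\operatorname{dist}(hz_n,h\Gamma)\le e^{(-\mu T_z+o(1))s_n}.
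$$
Also $hz_n=\Psi_{\tau_n}hy$, where $\tau_n=\sum_{0\le i<\lfloor s_n\rfloor}\tau_{\Phi_{iT_z}y}(T_z)$. Lemma 4 gives $|\tau_n|\sim T's_n$. Therefore
$$
0<\operatorname{dist}(hy,h\Gamma)\le\|\Psi_{-\tau_n}\|\operatorname{dist}(hz_n,h\Gamma)\le e^{(\mu'T'-\mu T_z+o(1))s_n}.
$$
Hence $\mu'T'\ge\mu T_z\ge\mu T$. ∎

## 4. Block sizes

Fix a negative exponent $\lambda$. Restrict $h$ to $X_{\le\lambda}$, and replace the generators by the restrictions of $A/|\lambda|$ and $\alpha B/|\lambda|$. Positive exponents are treated by time reversal. By Proposition 7, we may thus work in the following setting throughout Sections 4 and 5.

> Both flows are stable with largest exponent $-1$. We have $X=E\oplus Z$, where $E=X_{-1}$ and $Z$ is the sum of the other $X_\mu$. Moreover $h(Z)=Z'$.

Write $A|_E=-I+S+N$, with $S$ semisimple, $N$ nilpotent and $SN=NS$. Choose the inner product so that $E\perp Z$ and a real Jordan basis of $E$ is orthonormal. Then $S$ is skew-symmetric. The basis consists of $N$-chains, one for each complex Jordan block. A conjugate pair of blocks gives two chains, which $S$ rotates into each other.

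Let $P$ be the orthogonal projection onto $E$, and let $m$ be the largest chain length. We apply Lemma 5 in this setting.

For a chain $e_1,\dots,e_\nu$ with $Ne_1=0$ and $Ne_i=e_{i-1}$, give $e_i$ the weight $2i-\nu-1$ and the *level* $m-1-(2i-\nu-1)$. Levels lie in $\{0,\dots,2m-2\}$. Let $Q_k$ be the coordinate projection onto level $k$, and put
$$
W_k=Z\oplus\operatorname{span}\{\text{basis vectors of level}\ge k\}\qquad(k\ge1).
$$
These subspaces are invariant, because $S$ preserves levels and $N$ raises them by $2$. Note that $W_1=Z\oplus\ker N^{m-1}$.

On each chain of length $\nu$, apply the $(\nu-1)$-st symmetric power to the standard identity
$$
\begin{pmatrix}1&t\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\1/t&1\end{pmatrix}
\begin{pmatrix}0&t\\-1/t&0\end{pmatrix}
\begin{pmatrix}1&0\\1/t&1\end{pmatrix}.
$$
This gives $e^{tN}=V_tG_tV_t$, where $V_t\to I$ as $t\to\infty$ and $G_te_i=c_it^{2i-\nu-1}e_{\nu+1-i}$ with constants $c_i\ne0$. Put $\gamma(t)=e^{-t}t^{m-1}$. Uniformly for $t\ge1$ and $v\in X$, we obtain
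$$
|\Phi_tv|\asymp\gamma(t)\sum_kt^{-k}|Q_kV_tPv|+|\Phi_t(v-Pv)|.\tag{4.1}
$$
The last term is $O(e^{-(1+c)t}|v|)$ for some $c>0$. In particular, $|\Phi_{t_n}y_n|\asymp\gamma(t_n)$ whenever $t_n\to\infty$ and $y_n\to y\notin W_1$.

For $x\notin W_k$ define the *leaf*
$$
\mathcal L_k(x)=\Phi_{\mathbb R}x+W_k.
$$
It is the preimage of a nonzero orbit of the stable flow on $X/W_k$. Hence it is a closed embedded submanifold of $X\setminus W_k$, of dimension $1+\dim W_k$. If $x\notin W_1$, the leaf avoids $W_1$.

**Lemma 8.** *Let $x,y\notin W_1$, $k\ge1$ and $t_n\to\infty$.*

*(a) If $y\in\mathcal L_k(x)$, there are $y_n\to y$ with $\delta(\Phi_{t_n}x,y_n)=O(t_n^{-k})$.*

*(b) If $y_n\to y$ and $\delta(\Phi_{t_n}x,y_n)=o(t_n^{1-k})$, then $y\in\mathcal L_k(x)$.*

*Proof.* (a) Write $y=\Phi_u(x+v)$ with $v\in W_k$. Put $v_n=V_{t_n}^{-1}Pv+(v-Pv)$ and $y_n=\Phi_u(x+v_n)$. By (4.1), $|\Phi_{t_n}v_n|=O(t_n^{-k}\gamma(t_n))$.

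(b) Choose $u_n$ with
$$
|\Phi_{t_n+u_n}y_n-\Phi_{t_n}x|=o(t_n^{1-k}\gamma(t_n)).
$$
Then $|\Phi_{t_n+u_n}y_n|\asymp\gamma(t_n)\to0$. So $t_n+u_n\to\infty$ and $\gamma(t_n+u_n)\asymp\gamma(t_n)$, which forces $u_n$ to be bounded. Pass to a subsequence with $u_n\to u$. Applying (4.1) to $\Phi_{u_n}y_n-x$ shows that the coordinates of $\Phi_uy-x$ of level at most $k-1$ vanish. ∎

Let $\Omega=\{x:x\notin W_1,\ hx\notin W_1'\}$. This set is open and dense.

**Proposition 9.** *The weight lists $(w_i)$ and $(w_i')$ at the exponent $-1$ satisfy $|w_i-w_i'|\le D-1$. If $D=1$, the block sizes therefore agree, and for all $x\in\Omega$ and $k\ge1$:*

*(a) $h$ maps a neighbourhood of $x$ in $\mathcal L_k(x)$ into $\mathcal L'_k(hx)$;*

*(b) if $y\in\Omega$ and $hy\in\mathcal L_2'(hx)$, then $y\in\mathcal L_1(x)$.*

*Proof.* Fix $x\in\Omega$ and apply Lemma 5 to $z_n=\Phi_{s_n}x$. We have $hz_n=\Psi_{\tau_n}hx$ with $\tau_n\asymp s_n$.

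Let $p\ge0$ be the least integer with $\liminf a_n/s_n^{p+1}=0$. Then $p\le2D-1$, and $a_n/s_n^p$ is bounded away from $0$. Put $q=2D-1-p$. Along a subsequence,
$$
a_n=o(s_n^{p+1}),\qquad b_n=o(s_n^{q+1}).
$$
Combining Lemma 8(a), then (2.2), then Lemma 8(b), gives for all $k\ge1$
$$
h(\mathcal L_{k+p}(x)\cap\Omega)\subset\mathcal L_k'(hx),\qquad
h^{-1}(\mathcal L'_{k+q}(hx)\cap h\Omega)\subset\mathcal L_k(x).\tag{4.2}
$$
These are continuous injections between manifolds. Hence
$$
\dim W_{k+p}\le\dim W_k',\qquad \dim W'_{k+q}\le\dim W_k.\tag{4.3}
$$

Let $n_0=\dim E=\dim E'$. Weight lists are symmetric: $w_{n_0+1-i}=-w_i$. So the nondecreasing lists of levels are $k_i=m-1+w_i$ and $k_i'=m'-1+w_i'$.

We have $\dim W_k=\dim Z+\#\{i:k_i\ge k\}$, and all levels are nonnegative. Thus (4.3) gives $-q\le k_i-k_i'\le p$ for every $i$. Subtracting these inequalities for $i$ and $n_0+1-i$ gives
$$
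2|w_i-w_i'|\le p+q=2D-1.
$$
This proves the first claim.

If $D=1$, then $(p,q)$ is $(0,1)$ or $(1,0)$. In both cases (b) follows from (4.2), and so does (a) when $p=0$. If $q=0$, the second map in (4.2) is an injection between manifolds of equal dimension. Its image is open by invariance of domain, which gives (a). ∎

## 5. Block frequencies

In this section $D=1$. In particular, $m=m'$ and $\dim W_k=\dim W_k'$.

**Lemma 10.** *If $\operatorname{codim}W_k\ge2$, then $h(W_k)=W_k'$.*

*Proof.* By symmetry it suffices to exclude a point $x\in W_k$ with $hx\notin W_k'$. For $y\in\Omega$, consider the path
$$
c(t)=x+\Phi_t(y-x),\qquad t\ge0.
$$
It lies in $\mathcal L_k(y)$ and tends to $x$. If $y$ is close enough to $x$, the whole path stays close to $x$, so its image avoids $W_k'$.

The set $\{t\ge0:hc(t)\in\mathcal L'_k(hy)\}$ is therefore closed, and it contains $0$. At each of its points $c(t)\in\Omega$, so it is open by Proposition 9(a). Hence it is $[0,\infty)$.

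Letting $t\to\infty$ gives $hx\in\mathcal L_k'(hy)$, that is, $hy\in\mathcal L_k'(hx)$. Since $\Omega$ is dense and leaves are closed off $W'_k$, the leaf $\mathcal L'_k(hx)$ contains a neighbourhood of $hx$. This is impossible, because it has positive codimension. ∎

For $j\ge0$ put
$$
K_j=Z\oplus\ker N^j,\qquad F_j=N^j(\ker N^{j+1}).
$$
The space $F_j\subset\ker N$ is spanned by the first vectors of the chains of length greater than $j$. So the spectrum of $S|_{F_j}$ records the frequencies (imaginary parts of the eigenvalues) of the blocks of size greater than $j$.

Define the *phase* of $z\notin Z$ by
$$
\phi(z)=e^{(\log|Pz|)S}\frac{Pz}{|Pz|}.
$$
It has the following three properties.

**(P1)** The phase is continuous, and it is constant along each orbit in $K_1\setminus Z$. Indeed, on such an orbit $P\Phi_tz=e^{-t}e^{tS}Pz$, and $\phi(z)$ is the unit vector on the orbit of $Pz$.

**(P2)** If $|Pz_n|\sim|z_n|$ and $|v_n-z_n|=o(|z_n|)$, then $\phi(v_n)-\phi(z_n)\to0$. This holds because the maps $e^{uS}$ are isometries.

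**(P3)** Let $x\in K_{j+1}\setminus K_j$, and put $v=N^jPx/j!\in F_j\setminus\{0\}$. Then $\Phi_tx=e^{-t}t^j(e^{tS}v+O(1/t))$. Hence, as $t\to\infty$,
$$
\operatorname{dist}(\Phi_tx,F_j)=O(|\Phi_tx|/t),\qquad
\phi(\Phi_tx)=e^{(j\log t)S}\phi(v)+o(1).
$$

Write $\Sigma(F)$ for the unit sphere of a subspace $F$.

**Lemma 11.** *Let $F\subset\ker N$ and $F'\subset\ker N'$ be nonzero invariant subspaces with $h(Z\oplus F)=Z'\oplus F'$. Then $g(\xi)=\phi'(h\xi)$ defines a homeomorphism $\Sigma(F)\to\Sigma(F')$, with inverse $\xi'\mapsto\phi(h^{-1}\xi')$. Moreover, if*
$$
\ell(z_n)\asymp s_n,\qquad \operatorname{dist}(z_n,F)=O(|z_n|/s_n),\qquad \operatorname{dist}(hz_n,F')=O(|hz_n|/s_n),
$$
*then $\phi'(hz_n)-g(\xi_n)\to0$ whenever $\xi_n\in\Sigma(F)$ and $\phi(z_n)-\xi_n\to0$.*

*Proof.* Both maps are well defined and continuous, since $h(Z)=Z'$. Let $\xi'=g(\xi)$ and $x_n=\Phi_{s_n}\xi$. The point $P'hx_n$ lies on the orbit of $\xi'$, so $\delta'(hx_n,\xi')=O(e^{-cs_n})$ for some $c>0$. By (2.2), $\delta(x_n,h^{-1}\xi')\to0$. Now (P1) and (P2) give $\phi(h^{-1}\xi')=\xi$. By symmetry, the two maps are mutually inverse.

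For the second claim, it suffices by compactness to assume $\xi_n\to\xi$ and $\phi'(hz_n)\to\xi'$, and to prove $\xi'=g(\xi)$. Since $a_nb_n=o(s_n^2)$, along a subsequence either $a_n=o(s_n)$ or $b_n=o(s_n)$.

Suppose $a_n=o(s_n)$. Let $v_n$ be the point of $F$ nearest to $z_n$, and put $y_n=\phi(v_n)\in\Sigma(F)$. Then $y_n\to\xi$ by (P2). Since $v_n$ lies on the orbit of $y_n$, we have $\delta(z_n,y_n)=O(1/s_n)$. By (2.2), $\delta'(hz_n,hy_n)\to0$. The orbit of $hy_n$ has constant phase $g(y_n)$, so (P2) gives $\xi'=g(\xi)$.

If instead $b_n=o(s_n)$, the same argument for $h^{-1}$ gives $\xi=g^{-1}(\xi')$, which is the same conclusion. ∎

**Lemma 12.** *If $\dim F_1\ge2$, then $h(K_j)=K_j'$ for all $j\ge0$.*

*Proof.* Here $m\ge2$. It suffices to prove $h(W_1)=W_1'$. Indeed, $W_1=K_{m-1}$, and if $m\ge3$, restricting to $W_1$ lowers $m$ by one without changing $Z$ or $F_1$. The lemma then follows by induction.

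By Lemma 10 we may assume $\operatorname{codim}W_1=1$. Since $\operatorname{codim}W_1=\dim F_{m-1}$, we then have $m\ge3$. By symmetry it suffices to exclude a point $x\in W_1$ with $hx\notin W_1'$.

*Case 1: there is no chain of length $m-1$.* Then level $1$ is empty, so $W_2'=W_1'$. The leaves $\mathcal L_2'$ are thus the two open half-spaces bounded by $W_1'$, and the leaves $\mathcal L_1$ are those bounded by $W_1$.

Choose $y_+,y_-\in\Omega$ close to $x$ and on opposite sides of $W_1$. Their images lie on the same side of $W_1'$. This contradicts Proposition 9(b).

*Case 2: there is a chain of length $m-1$.* Then $F_{m-1}\subsetneq F_{m-2}$. The subspaces
$$
W_{2m-2}=Z\oplus F_{m-1},\qquad W_{2m-3}=Z\oplus F_{m-2}
$$
have codimension at least $m-1\ge2$, so Lemma 10 applies to both. Lemma 11 gives a homeomorphism $g:\Sigma(F_{m-2})\to\Sigma(F'_{m-2})$ that carries $\Sigma(F_{m-1})$ onto $\Sigma(F'_{m-1})$.

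Since $N^{m-2}PW_1=F_{m-2}$, we can perturb $x$ within $W_1$ so that $N^{m-2}Px\notin F_{m-1}$, keeping $hx\notin W_1'$. By (P3), the sequence $z_n=\Phi_{s_n}x$ satisfies the hypotheses of Lemma 11 with $F=F_{m-2}$.

Along a subsequence, $\phi(z_n)\to\xi$ and $\phi'(hz_n)\to\xi'$. By (P3), $\xi\notin F_{m-1}$ and $\xi'\in F'_{m-1}$. This contradicts $\xi'=g(\xi)$. ∎

**Proposition 13.** *The operators $A|_E$ and $B|_{E'}$ have the same Jordan blocks of size at least $2$.*

*Proof.* We must show that $S|_{F_j}$ and $S'|_{F_j'}$ have the same eigenvalues, with multiplicities, for every $j\ge1$. Their dimensions agree by Proposition 9. If $\dim F_1\le1$, all these skew-symmetric operators vanish and we are done. Otherwise Lemma 12 applies, and Lemma 11 gives $g:\Sigma(F_0)\to\Sigma(F'_0)$.

Fix $j\ge1$ and $T>0$. We claim that
$$
\xi\in\Sigma(F_j),\ \ e^{TS}\xi=\xi\quad\Longrightarrow\quad g(\xi)\in F'_j,\ \ e^{TS'}g(\xi)=g(\xi).\tag{5.1}
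$$

Choose $x\in E$ with $N^jx/j!=\xi$. By Lemma 12, $hx\in K'_{j+1}\setminus K_j'$. Put $\omega=\phi'(N'^jP'hx/j!)\in\Sigma(F_j')$. Choose $\theta_n\in T\mathbb Z$ with $|\theta_n-j\log s_n|\le T$, and define for $u\ge0$
$$
t_n(u)=e^{(\theta_n+u)/j},\qquad \sigma_n(u)=j\log\tau_x(t_n(u)).
$$
The functions $\sigma_n$ are continuous.

For bounded $u$ we have $t_n(u)\asymp s_n$, and (P3) gives $\phi(\Phi_{t_n(u)}x)=e^{uS}\xi+o(1)$. Now apply Lemma 11, property (P3) for $hx$, and Lemma 5(a), along arbitrary bounded sequences of values of $u$. Uniformly on bounded intervals, we get
$$
e^{\sigma_n(u)S'}\omega\to g(e^{uS}\xi),\qquad
|\sigma_n(u)-\theta_n-u|\le j\log C_0+o(1).\tag{5.2}
$$

Let $\zeta:E'\to\mathbb C$ be real-linear, with $\zeta S'=ic\,\zeta$ for some real $c$, and with $\zeta(\omega)\ne0$. By (5.2), $u\mapsto\zeta(g(e^{uS}\xi))$ is a $T$-periodic loop on the circle of radius $|\zeta(\omega)|$. Let $k\in\mathbb Z$ be its winding number over one period. For each positive integer $M$, uniform convergence on $[0,MT]$ gives
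$$
c\big(\sigma_n(MT)-\sigma_n(0)\big)\to2\pi Mk.
$$
Hence $M|cT-2\pi k|\le2|c|j\log C_0$ for all $M$, and so $cT=2\pi k$.

Since $S'$ is skew-symmetric, its eigenfunctionals separate points. Therefore $e^{TS'}\omega=\omega$. By (5.2), $g(\xi)$ lies in the closure of $e^{\mathbb RS'}\omega$. This proves (5.1).

By symmetry, $g$ maps the unit sphere of $F_j\cap\ker(e^{TS}-I)$ homeomorphically onto that of $F'_j\cap\ker(e^{TS'}-I)$. Thus, for every $T>0$, the operators $S|_{F_j}$ and $S'|_{F'_j}$ have equally many eigenvalues in $(2\pi i/T)\mathbb Z$.

Taking $T$ small shows that the multiplicities of $0$ agree. If the multiplicities of $ic$ differed for some $c>0$, then the largest such $c$ and $T=2\pi/c$ would give a contradiction. ∎

## 6. Proofs of the theorems

We first record a classical construction, together with its modulus of continuity. For $m=1$ it is the spiral map used in [2].

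**Lemma 14.** *Let $A$ have the single exponent $\lambda\ne0$ and largest block size $m$. There is a conjugacy $f$ from $e^{\lambda t}I$ to $e^{tA}$ such that $f^{\pm1}$ have modulus $O(\rho\log^{m-1}(1/\rho))$ near $0$.*

*Proof.* Write $A=\lambda I+S+N$. Rescale a real Jordan basis so that $S$ is skew-symmetric and $\|N\|\le|\lambda|/2$. Put $f(0)=0$ and
$$
f(x)=e^{\lambda^{-1}(\log|x|)(S+N)}x .
$$
Then $f(e^{\lambda t}x)=e^{tA}f(x)$, and $f$ is the identity on the unit sphere.

We have $\langle Ax,x\rangle/(\lambda|x|^2)\in[\frac12,\frac32]$. So every nonzero orbit of either flow crosses the unit sphere exactly once, and transversally. It follows that $f$ is a homeomorphism and $\ell(fx)\asymp\ell(x)$ near $0$. Moreover,
$$
Df(x)=e^{\lambda^{-1}(\log|x|)(S+N)}\Big(I+\frac{(S+N)xx^{\top}}{\lambda|x|^2}\Big).
$$
The second factor is bounded and has determinant at least $1/2$. Hence the derivatives of $f$ and $f^{-1}$ at $x$ are $O(\ell(x)^{m-1})$. Integrating along a segment of length $\rho$ gives the bound
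$$
C\int_0^\rho\log^{m-1}(1/u)\,du=O(\rho\log^{m-1}(1/\rho)).\qquad∎
$$

**Proof of Theorem 2.** Combine Proposition 7 with Proposition 9 at every nonzero exponent. ∎

**Proof of Theorem 1.** Assume (1). Apply Lemma 14 with $m=1$ to the blocks of size $1$ off the imaginary axis, taking conjugate pairs together. This removes their imaginary parts by bi-Lipschitz conjugacies, after which $A$ and $\alpha B$ become similar. So $\Phi_t$ and $\Psi_{\alpha t}$ are bi-Lipschitz conjugate near $0$, which gives (2).

Clearly (2) implies (3) and (4). Each of (3) and (4) implies (H$_1$). Proposition 7, together with Proposition 13 at every nonzero exponent, then gives (1).

We turn to conjugacies. Sufficiency follows from the construction just given and from the quasisymmetric radial stretch $x\mapsto|x|^{\lambda'/\lambda-1}x$, which conjugates $e^{\lambda t}I$ to $e^{\lambda't}I$.

Conversely, let $h$ be a conjugacy satisfying (H$_1$). No sign change is needed in Lemma 4, so $A\simeq_L\alpha B$ with $\alpha>0$.

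Suppose first that $X=X_0$. If $B$ is nilpotent, then $\alpha B$ is similar to $B$. Otherwise preservation of periods gives $\alpha=1$.

So assume that there is a nonzero exponent $\lambda$, which we may take negative. Applying Lemma 5(a) to $\Phi_{s_n/|\lambda|}x$, with $0\neq x\in X_\lambda$, gives $\kappa=1/\alpha$. Under (3) we have $\kappa=1$ by Lemma 5. If there are two distinct exponents, we have $\kappa=1$ by Proposition 7. In both cases $\alpha=1$.

It remains to treat a quasisymmetric $h$ and a single exponent $\lambda=\alpha\lambda'<0$. If $m=1$, then $A\simeq_L\lambda I$ and $B\simeq_L\lambda'I$, as required.

If $m\ge2$, take $x\in\Omega$ and $0\ne y\in\ker N$. Then $|\Psi_uhy|\asymp e^{\lambda'u}u^j$ for some $j\ge0$. For $u=t+(m-1)\lambda^{-1}\log t$ we have $|\Phi_tx|\asymp|\Phi_uy|$, so (2.3) gives $|\Psi_thx|\asymp|\Psi_uhy|$. Comparing powers of $t$ yields
$$
m-1=(m-1)/\alpha+j.
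$$
Thus $\alpha\ge1$, and by symmetry $\alpha=1$. ∎

**Proof of Theorem 3.** (a) All weights of $\alpha B$ at nonzero exponents vanish, whereas $A$ has the weight $m-1$. The lower bound is therefore Theorem 2 with $D=m-1$.

For the conjugacy, apply Lemma 14 on each $X_\lambda$ and $X'_\lambda$ with $\lambda\ne0$, and use a linear map on $X_0$. The maps obtained for $B$ are bi-Lipschitz, so the composition and its inverse have the stated modulus.

(b) Let $\psi(z)=z\log|z|$ on $\mathbb C$. This map has modulus $O(\rho\log(1/\rho))$ near $0$. For every $b$, the shear
$$
H(x_1,x_2)=(x_1+\psi(x_2),\,x_2)
$$
conjugates the flow with parameter $b$ to $e^{(-1+ib)t}I$. The bi-Lipschitz map $f(z)=z|z|^{i(b-c)}$ conjugates $e^{(-1+ib)t}$ to $e^{(-1+ic)t}$. Hence the flows with parameters $b$ and $c$ are conjugated by
$$
h=H^{-1}\circ(f\times f)\circ H,\qquad
h(x_1,x_2)=\big(f(x_1+\psi(x_2))-\psi(f(x_2)),\ f(x_2)\big).
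$$
Each term contains $\psi$ at most once, so $h$ has modulus $O(\rho\log(1/\rho))$. Its inverse has the same form, with $b$ and $c$ interchanged. ∎
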